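\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\dist}{{\rm dist}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Factors of linearly repetitive Delone systems]
{Linearly repetitive Delone systems have finitely many non periodic
Delone factors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37B50}
\keywords{Delone sets, factor maps, linear repetitivity.}

\begin{abstract}
We give a short proof of a theorem of Cortez, Durand and Petite: the
non periodic Delone system factors of a linearly repetitive Delone
system fall into finitely many conjugacy classes. The number of
classes is bounded explicitly in terms of the dimension and the
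repetitivity constant.
\end{abstract}

\maketitle

\section{Introduction}

A Delone set of $\RR^d$ is linearly repetitive when, for some constant
$L$, each of its patterns of large radius $R$ can be found within
distance $LR$ of any point of the space. The vertex sets of Penrose
tilings are standard examples. The notion is due to Lagarias and
Pleasants \cite{LP}, and its symbolic counterpart, linear recurrence,
to Durand, Host and Skau \cite{DHS}. See \cite{ACCDP} for a survey.

Cortez, Durand and Petite \cite[Theorem 12]{CDP} showed that the
dynamical system generated by such a set has, up to conjugacy, only
finitely many non periodic Delone system factors. We give a simpler
proof of this theorem, with the bound $2^{(109L^2)^{2d}}$ on the
number of factors. As in \cite{CDP}, all continuous factor maps are
allowed, including those which are not given by a local rule (see
\cite{Pe,RS} for examples).

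For subshifts the theorem goes back to Durand \cite{Du}, and Espinoza
\cite{Es} extended it to minimal subshifts of finite topological rank
by means of combinatorics on words. For Delone systems, the only
argument we know of is that of \cite{CDP}, and we keep its outline.
Each factor defines a relation on a finite set of bounded size. Two
factors with the same relation identify the same pairs of points up to
a translation, and this translation has to vanish.

Two changes remove most of the work. First, in \cite{CDP} the finite
set consists of patches, and it is built and counted with the help of
return vectors and Vorono\"{\i} cells \cite[Lemmas 8--11]{CDP}. Here we
only record roughly \emph{where} a patch can be found in one fixed
Delone set. The finite set is then a net in a Euclidean ball, and no
patches have to be counted. Second, in \cite{CDP} the translation
vanishes because the factor maps are finite-to-one
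\cite[Lemma 4 and Proposition 5]{CDP}. Here we notice that the
translations come with a uniform bound, and that this is already
enough. The three auxiliary statements which remain are proved in
full, and the origin of each is indicated before it.

Section \ref{background} fixes the notation and describes the local
behavior of factor maps. Section \ref{fibers} gives two criteria which
together show that two Delone sets have the same image. The theorem is
stated and proved in Section \ref{number}.

\section{Definitions and background}
\label{background}

General references for this section are \cite{LP} and \cite{Ro}. We
write $B_R(x)$ for the closed Euclidean ball of radius $R$ and center
$x$, and $B_R=B_R(0)$. A set $X\subset\RR^d$ is a \emph{Delone set}
with constants $r,\rho>0$ if distinct points of $X$ are at distance at
least $r$ and every ball $B_\rho(x)$ meets $X$. It is of \emph{finite
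type} if, for each $R$, there are finitely many sets $(X-x)\cap B_R$
with $x\in X$. A \emph{period} of $X$ is a vector $v$ with $X-v=X$,
and $X$ is \emph{non periodic} if its only period is $0$.

For $Y,Z\subset\RR^d$ we write
$$
Y\equiv_R Z \quad\mbox{when}\quad Y\cap B_R=Z\cap B_R .
$$
This is an equivalence relation, which gets weaker as $R$ decreases.
For $\|v\|\le R$,
\begin{equation}
\label{shift}
Y\equiv_R Z \quad\Longrightarrow\quad Y-v\equiv_{R-\|v\|}Z-v .
\end{equation}

\subsection{Delone systems}
The usual distance $\dist(Y,Z)$ between Delone sets is the infimum of
the numbers $\varepsilon\in(0,1/\sqrt2)$ such that
$Y-v\equiv_{1/\varepsilon}Z-v'$ for some $v,v'\in B_\varepsilon$, or
$1/\sqrt2$ if there is no such number. By \eqref{shift}, $\dist(Y,Z)$
is small if and only if $Y\equiv_S Z-t$ for a large $S$ and a small
$t$. Translations act continuously.

A \emph{Delone system} is a closed, translation invariant set $\Omega$
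of Delone sets, endowed with this action. The system $\Omega_X$
generated by $X$ is the closure of its orbit. It is compact when $X$ is
of finite type \cite{Ro}. For every $Y\in\Omega_X$ and every $R$ there
is a vector $x$ with $Y\equiv_R X-x$. In particular, the constants
$r,\rho$ of $X$ are valid for all the elements of $\Omega_X$.

A system is \emph{minimal} if all its orbits are dense or,
equivalently, if it has no non empty, proper, closed invariant subset.
All its elements then have the same periods, since those with a given
period form a closed invariant set. We call the system \emph{non
periodic} if its elements are.

A \emph{factor map} $\pi:\Omega\to\Omega'$ between Delone systems is a
continuous surjection which commutes with translations, and $\Omega'$
is then a \emph{Delone system factor} of $\Omega$. A \emph{conjugacy}
is a factor map which is a homeomorphism. If $\Omega=\Omega_X$ then
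$\Omega'=\Omega_{\pi(X)}$, and if $\Omega$ is minimal then so is
$\Omega'$.

Our first lemma is a weak form of \cite[Lemma 1]{CDP}, with the same
idea of proof; see also \cite{CD,HRS}. Here and below, the meaning of
``sufficiently large'' may depend on the factor map.

\begin{lemma}
\label{local}
Let $X$ be a Delone set of finite type and let
$\pi:\Omega_X\to\Omega'$ be a factor map. For every sufficiently large
$R$ and all $Y,Z\in\Omega_X$,
$$
Y\equiv_{2R}Z \quad\Longrightarrow\quad
\pi(Y)\equiv_R\pi(Z)-t \ \mbox{ for some } t\in B_1 .
$$
\end{lemma}

\begin{proof}
Let $r,\rho$ be constants valid for all the elements of $\Omega'$. As
$\pi$ is uniformly continuous, there is $R_0$ such that
$Y\equiv_{R_0}Z$ implies $\pi(Y)\equiv_{\rho+1}\pi(Z)-t$ for some $t$
with $\|t\|\le\min\{1,r/3\}$.

Let $R\ge R_0$ and $Y\equiv_{2R}Z$. For each $a\in B_R$ we have
$Y-a\equiv_{R_0}Z-a$, so there is $t_a$ with
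$\|t_a\|\le\min\{1,r/3\}$ such that $\pi(Y)$ and $\pi(Z)-t_a$ coincide
on $B_{\rho+1}(a)$. If $a,b\in B_R$ and $\|a-b\|\le1$, pick
$x\in\pi(Y)\cap B_\rho(a)$. Then $x+t_a$ and $x+t_b$ are points of
$\pi(Z)$ at distance less than $r$, so $t_a=t_b$. Since $B_R$ is
convex, $t_a=t_0$ for all $a\in B_R$. Hence
$\pi(Y)\equiv_R\pi(Z)-t_0$.
\end{proof}

\section{Fibers of factor maps}
\label{fibers}

A Delone set $X$ is \emph{linearly repetitive with constant} $L\ge1$
if, for every sufficiently large $R$ and all $x,y\in\RR^d$, there is
$a\in B_{LR}$ such that $X-x\equiv_R X-y-a$. (In \cite{CDP} patches
are measured by their diameter. A set which is linearly repetitive
with constant $L$ in that sense is so with constant $3L$ in ours.)

Such a set is of finite type: for $x\in X$ and $y=0$, the vector $a$
lies in the finite set $X\cap B_{LR}$. Moreover, given
$Y,Z\in\Omega_X$, we can choose $x$ and $y$ with $Y\equiv_R X-x$ and
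$Z\equiv_{(L+1)R}X-y$. So, by \eqref{shift}, for every sufficiently
large $R$ and all $Y,Z\in\Omega_X$,
\begin{equation}
\label{LR}
Y\equiv_R Z-a \ \mbox{ for some } a\in B_{LR}.
\end{equation}
Thus $\Omega_X$ is compact and minimal.

The next lemma says that, in a factor, two sets which agree locally up
to short translations are translates of each other. It takes the place
of Lemmas 2 and 3 and of Claim 2 in \cite{CDP}. Its mechanism, that an
identity holding on a copy of every patch holds everywhere, is the one
of \cite[Lemma 2.4]{So}.

\begin{lemma}
\label{glue}
Let $X$ be linearly repetitive with constant $L$ and let
$\pi:\Omega_X\to\Omega'$ be a factor map. The following holds for
every sufficiently large $R$. If $W,W'\in\Omega'$ and for each
$s\in\RR^d$ there is $u_s\in B_R$ with
$$
W'-s\equiv_{3LR}W-s-u_s ,
$$
then $W'=W-u_0$.
\end{lemma}

\begin{proof}
Write $W=\pi(Y)$. Let $\|s-s'\|\le1$ and $x\in\RR^d$. By \eqref{LR},
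$Y-x\equiv_{2R}Y-s-a$ for some $a\in B_{2LR}$. Lemma \ref{local} then
gives $y\in B_{2LR+1}(s)$ such that $W-x\equiv_R W-y$. For $R\ge2$,
the point $y$ lies in both $B_{3LR}(s)$ and $B_{3LR}(s')$. Therefore
$$
x+u_s\in W \iff y+u_s\in W \iff y\in W',
$$
and the same equivalences hold with $u_{s'}$ in place of $u_s$. As $x$
is arbitrary, $W-u_s=W-u_{s'}$. It follows that $W-u_s=W-u_0$ for
every $s$. So $W'$ coincides with $W-u_0$ on every ball $B_{3LR}(s)$.
\end{proof}

To get rid of the translation we use a variant of
\cite[Lemma 21]{Du} and \cite[Proposition 6]{CDP}. The iteration in the
proof comes from there, but a bound on the translations replaces the
assumption that $\pi_1$ is finite-to-one.

\begin{prop}
\label{drift}
Let $\Omega$ be a compact minimal Delone system, and let
$\pi_1:\Omega\to\Omega_1$ and $\pi_2:\Omega\to\Omega_2$ be factor maps
with $\Omega_2$ non periodic. Assume there is $R$ such that, for all
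$Y,Z\in\Omega$,
$$
\pi_1(Z)=\pi_1(Y) \quad\Longrightarrow\quad
\pi_2(Z)=\pi_2(Y)-u \ \mbox{ for some } u\in B_R .
$$
Then $\pi_1(Z)=\pi_1(Y)$ implies $\pi_2(Z)=\pi_2(Y)$.
\end{prop}

\begin{proof}
Let $u$ be a vector for which the set
$$
E=\{(Y,Z)\in\Omega\times\Omega:\ \pi_1(Z)=\pi_1(Y),\
\pi_2(Z)=\pi_2(Y)-u\}
$$
is non empty. We must show that $u=0$. The set $E$ is compact and
invariant under simultaneous translations, so by minimality its first
projection is all of $\Omega$. We can thus choose $Y_0,Y_1,\ldots$
with $(Y_n,Y_{n+1})\in E$ for all $n$. Then $\pi_1(Y_n)=\pi_1(Y_0)$
and $\pi_2(Y_n)=\pi_2(Y_0)-nu$. Since $\pi_2(Y_0)$ is non periodic,
the assumption applied to $Y_0$ and $Y_n$ gives $\|nu\|\le R$. This
holds for all $n$, so $u=0$.
\end{proof}

\section{Number of non periodic factors}
\label{number}

\begin{theo}
\label{main}
Let $X\subset\RR^d$ be a Delone set which is linearly repetitive with
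constant $L$, and put $N=(109L^2)^d$. Up to conjugacy, $\Omega_X$ has
at most $2^{N^2}$ non periodic Delone system factors.
\end{theo}

\begin{proof}
Let $\pi_i:\Omega_X\to\Omega_i$, $1\le i\le m$, be factor maps onto non
periodic Delone systems, with $m>2^{N^2}$. We show that two of these
systems are conjugate. Fix $R\ge6$ so large that \eqref{LR}, Lemma
\ref{local} and Lemma \ref{glue} apply, for each of the $m$ maps, to
all radii greater than or equal to $R$.

Let $F$ be a maximal subset of $B_{9L^2R}$ whose points are at mutual
distances greater than $R/6$. The balls of radius $R/12$ centered on
$F$ are disjoint and contained in $B_{9L^2R+R/12}$, so
$$
|F|\le(108L^2+1)^d\le N .
$$
For each $Y\in\Omega_X$, use \eqref{LR} to choose $a(Y)\in B_{9L^2R}$,
and then the maximality of $F$ to choose $c(Y)\in F$, such that
$$
Y\equiv_{9LR}X-a(Y) \quad\mbox{and}\quad \|a(Y)-c(Y)\|\le R/6 .
$$
No regularity is required of the map $c$. To each $\pi_i$ we associate
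the relation
$$
\R_i=\{(c(Y),c(Z)):\ Y,Z\in\Omega_X,\ \pi_i(Y)=\pi_i(Z)\}
\subset F\times F .
$$
As $F\times F$ has fewer than $m$ subsets, $\R_i=\R_j$ for some
$i\ne j$.

\medskip

\noindent{\it Claim 1. If $c(Y)=c(Y')$, then
$\pi_j(Y')\equiv_{4LR}\pi_j(Y)-v$ for some $v\in B_{R/2}$.}

\medskip

\noindent{\it Proof of Claim 1.} The vector $b=a(Y')-a(Y)$ has norm at
most $R/3$, so \eqref{shift} gives
$$
Y'\equiv_{8LR}X-a(Y')=X-a(Y)-b\equiv_{8LR}Y-b .
$$
By Lemma \ref{local}, $\pi_j(Y')\equiv_{4LR}\pi_j(Y)-b-t$ with
$t\in B_1$, and $\|b+t\|\le R/3+1\le R/2$.

\medskip

\noindent{\it Claim 2. If $\pi_i(Y)=\pi_i(Z)$, then
$\pi_j(Z)=\pi_j(Y)-u$ for some $u\in B_R$.}

\medskip

\noindent{\it Proof of Claim 2.} Let $s\in\RR^d$. Since
$\pi_i(Y-s)=\pi_i(Z-s)$ and $\R_i=\R_j$, there are
$Y',Z'\in\Omega_X$ with
$$
c(Y')=c(Y-s),\qquad c(Z')=c(Z-s),\qquad \pi_j(Y')=\pi_j(Z').
$$
Claim 1 provides $v,w\in B_{R/2}$ such that
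$$
\pi_j(Z)-s-w\equiv_{4LR}\pi_j(Z')=\pi_j(Y')\equiv_{4LR}\pi_j(Y)-s-v .
$$
By \eqref{shift}, $\pi_j(Z)-s\equiv_{3LR}\pi_j(Y)-s-u_s$, where
$u_s=v-w\in B_R$. As $s$ is arbitrary, the claim follows from Lemma
\ref{glue}.

\medskip

By Claim 2 and Proposition \ref{drift}, $\pi_i(Y)=\pi_i(Z)$ implies
$\pi_j(Y)=\pi_j(Z)$. Exchanging $i$ and $j$ gives the converse. So
$\pi_i(Y)\mapsto\pi_j(Y)$ is a well defined bijection from $\Omega_i$
to $\Omega_j$, and it commutes with translations. It is a
homeomorphism because $\pi_i$ and $\pi_j$, being continuous surjections
between compact metric spaces, are quotient maps.
\end{proof}

\subsection*{Remark}
The restriction to non periodic factors is made in the title of
\cite{CDP} and in the proof of its Theorem 12, although the statement
in the arXiv version does not repeat it. It is necessary. For each
$n\ge1$, the map $\ZZ^d-v\mapsto\frac1n\ZZ^d-v$ is a factor map from
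$\Omega_{\ZZ^d}$ onto $\Omega_{\frac1n\ZZ^d}$, and no two of these
factors are conjugate because their groups of periods differ.

\end{document}
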